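\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][]{\par\medbreak\noindent{\bfseries Proof#1. }}{\hfill$\square$\medbreak}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u^\eps}
\newcommand{\ve}{v^\eps}
\newcommand{\fe}{f^\eps}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dr}{\operatorname{div}^R}
\newcommand{\nr}{\nabla^R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\bA}{\overline{A}}
\newcommand{\tR}{{}^t\!R}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\title{Averaging of parabolic equations with stiff transport terms\\ by a single energy estimate}
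\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blanc, Bostan and Boyer on diffusion equations with a large incompressible drift. Seen along the flow of the drift, the solutions converge strongly, together with their gradients, to the solution of an averaged diffusion equation, and the error is of first order when a smooth corrector exists. Both assertions follow from one energy inequality, applied with two choices of an auxiliary function. No higher order estimate on the perturbed solutions and no two-scale analysis are needed. Our hypotheses are weaker than the original ones. In particular we remove an integrability assumption which is incompatible with coercivity.
\end{abstract}

\section{Introduction}

When a quantity is transported much faster than it diffuses, it only feels an average of the diffusion along the trajectories. The basic model is
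\begin{equation}\label{Pb}
\left\{\begin{array}{ll}
\partial_t\ue-\dv(D(y)\nabla\ue)+\dfrac1\eps\,b(y)\cdot\nabla\ue=0,&(t,y)\in\R_+\times\R^m,\\[1mm]
\ue(0,y)=\uin(y),&y\in\R^m,
\end{array}\right.
\end{equation}
with $b$ divergence free, $D$ symmetric and positive, and $\eps\searrow0$. It arises for strongly magnetized plasmas, where $b$ describes the gyration of the particles and $D$ their collisions.

Blanc, Bostan and Boyer \cite{BBB} identified the limit of \eqref{Pb} for ill prepared data, by means of the average of matrix fields of \cite{Bos}. They bound the derivatives of $\ue$ up to order three uniformly in $\eps$, and they repeat these estimates for the limit model. They then develop an ergodic two-scale calculus, identify the weak limit, and upgrade the convergence by comparing energies. A separate argument gives the rate. Two-scale methods are also used in \cite{BB}, for stiff diffusion, and in \cite{HHR}, where weak convergence is obtained for coefficients which oscillate in space as well.

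In Lagrangian coordinates, \eqref{Pb} becomes a diffusion equation whose coefficients oscillate in time, as in \cite{Krol,KS}. Such equations are averaged in \cite{AP} by Fourier transform, when the diffusion matrix does not depend on the space variable. The abstract theorem of \cite{CL} allows this dependence. It relies on parabolic evolution systems, and smoothing estimates uniform in $\eps$ are among its hypotheses. That oscillations in time alone lead to the weak limit of the coefficients is also a known feature of parabolic $G$-convergence \cite{CS,ZKO}; see \cite{DM} for correctors in that theory.

Our contribution is a direct proof of the whole theorem of \cite{BBB}, in which the perturbed solution enters only one estimate. If the limit profile is inserted in the perturbed equation, it leaves a defect. This defect is not small, but it suffices that it be \emph{close to the time derivative of a small function}. For the convergence we take a finite dimensional projection of its primitive. For the rate we take the first order corrector.

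The change of unknown, the frame of vector fields and that corrector come from \cite{BBB}. Absorbing an oscillating term in a small change of unknown is the classical device of averaging theory \cite{BM}, and approximate correctors are familiar from perturbed test function arguments such as \cite{Kurtz}. The same defect is treated in \cite{CL} through Duhamel's formula.

Section \ref{Main} contains the statements. Section \ref{Ave} deals with the averaged matrix field and Section \ref{Est} with the energy inequality. The theorems are proved in Section \ref{Proofs}. An elliptic estimate, needed only for the regularity of the limit, is proved in Appendix \ref{App}. No result of \cite{BBB} is used in the proofs.

\section{Main results and formal approach}\label{Main}

The letter $K$ denotes constants independent of $\eps$, and $(\cdot,\cdot)$, $\|\cdot\|$ are the scalar product and the norm of $L^2=L^2(\R^m)$. Spaces of scalar, vector and matrix fields are written alike. We assume that
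\begin{equation}\label{Hb}
b\in W^{1,\infty}_{\loc}(\R^m),\qquad \dv b=0,\qquad |b(y)|\le K(1+|y|).
\end{equation}
The flow $Y(s;y)$ of $b$ is then global, locally Lipschitz and measure preserving. For any field $f$ we write $f_s=f\circ Y(s;\cdot)$. The filtered unknown
\[
\ve(t,z)=\ue(t,Y(t/\eps;z))
\]
formally solves $\partial_t\ve=\dv((G(t/\eps)D)\nabla\ve)$, where
\[
G(s)D=\partial Y(s;\cdot)^{-1}\,D_s\;{}^t\partial Y(s;\cdot)^{-1}.
\]
The expected limit model is
\begin{equation}\label{Lim}
\partial_tv=\dv(\ave D\nabla v),\quad v(0)=\uin,\qquad\text{where }\ \ave D=\lim_{S\to+\infty}\frac1S\int_0^SG(s)D\,\md s .
\end{equation}
Indeed, if we write $\ve=v+\rho$ and neglect the space derivatives of $\rho$, we find
\begin{equation}\label{Defect}
\partial_t\rho\approx\fe,\qquad\text{where }\ \fe=\dv\big((G(t/\eps)D-\ave D)\nabla v\big).
\end{equation}
The defect $\fe$ oscillates around zero, so \eqref{Defect} should have a small solution $\rho$. We will show that any small approximate solution controls $\ve-v$.

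As in \cite{BBB}, we are given vector fields $b_1,\dots,b_m$ which form a basis of $\R^m$ at every point and satisfy
\begin{equation}\label{Hframe}
b_i\in W^{1,\infty}_{\loc},\quad \dv b_i\in L^\infty,\quad |b_i(y)|\le K(1+|y|),\quad \partial Y(s;\cdot)\,b_i=(b_i)_s\ \text{ for } s\in\R .
\end{equation}
The last condition is the integrated form of the involution $[b,b_i]=0$. Let $R^{-1}$ be the matrix with columns $b_i$, and set
\[
\nr=\tR^{-1}\nabla={}^t(b_1\cdot\nabla,\dots,b_m\cdot\nabla),\qquad A=R\,D\,\tR .
\]
We denote by $H^k_R$ the Hilbert space of the $u$ such that $(\nr)^ju\in L^2$ for $0\le j\le k$. Both $R$ and $R^{-1}$ are locally Lipschitz and $\nabla=\tR\,\nr$. Hence $H^1_R\subset H^1_{\loc}$, and $u$ is locally Lipschitz if $\nr u$ is bounded. We assume that, for some $0<\alpha\le\beta$,
\begin{equation}\label{HD}
Rb\in L^\infty,\qquad {}^t\!A=A,\qquad \alpha I_m\le A\le\beta I_m .
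\end{equation}
We will see that $R\,(G(s)D)\,\tR=A_s$. Our last standing hypothesis only says that the average in \eqref{Lim} exists in a weak sense:
\begin{equation}\label{Hmean}
\bA=\lim_{S\to+\infty}\frac1S\int_0^SA_s\,\md s\ \text{ exists weakly $\star$ in $L^\infty(\R^m)$.}
\end{equation}
Then $\ave D=R^{-1}\bA\,\tR^{-1}$. Variational solutions are defined in Section \ref{Est}.

\begin{thm}\label{T1}
Assume \eqref{Hb}, \eqref{Hframe}, \eqref{HD}, \eqref{Hmean} and $\nr A\in L^\infty$. Let $\uin\in L^2$, and let $\ue,v\in L^\infty(\R_+;L^2)$ be the unique variational solutions of \eqref{Pb}, \eqref{Lim}.
\begin{enumerate}
\item When $\eps\searrow0$, we have $\ve\to v$ strongly in $L^\infty_{\loc}(\R_+;L^2)$ and $\nr\ve\to\nr v$ strongly in $L^2_{\loc}(\R_+;L^2)$.
\item If moreover $\uin\in H^2_R$ and $R[b_i,b_j]\in L^\infty$ for all $i,j$, then
\[
\partial_tv,\ \nr v,\ \nr\otimes\nr v\in L^\infty_{\loc}(\R_+;L^2),\qquad \partial_t\nr v\in L^2_{\loc}(\R_+;L^2).
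\]
\end{enumerate}
\end{thm}

For a matrix field $C$ we put $L(C)=\lim_{s\to0}(G(s)C-C)/s$, when this limit exists in $L^1_{\loc}$. The divergence of a matrix field is taken row by row.

\begin{thm}\label{T2}
Assume \eqref{Hb}, \eqref{Hframe}, \eqref{HD}, \eqref{Hmean}. Suppose that the solution of \eqref{Lim} satisfies
\[
v\in L^2_{\loc}(\R_+;H^3_R),\qquad \partial_t\nr v\in L^1_{\loc}(\R_+;H^1_R),
\]
and that $D=\ave D+L(C)$ for a matrix field $C$ such that
\[
RC\,\tR,\quad \nr(RC\,\tR),\quad \dv(RC),\quad \nr\dv(RC)\ \in L^\infty .
\]
Set $\tilde u^\eps(t,y)=v(t,Y(-t/\eps;y))$. Then every $T>0$ admits a constant $K_T$ such that, for all $\eps>0$,
\[
\sup_{t\in[0,T]}\|\ue(t)-\tilde u^\eps(t)\|+\Big(\int_0^T\|\nr(\ue-\tilde u^\eps)(t)\|^2\,\md t\Big)^{1/2}\le K_T\,\eps .
\]
\end{thm}

\begin{remark}\label{Compare}\rm
These statements contain Theorems 2.2 and 2.3 of \cite{BBB}, which are the two halves of its main theorem. That paper uses the weights $Q=\tR R$ and $P=Q^{-1}$. Its norm $|\nabla u|_P$ is $\|\nr u\|$. Its conditions $b\in X_Q^\infty$, ${}^tD=D\in H_Q^\infty$ and $Q^{1/2}DQ^{1/2}\ge\alpha I_m$ are \eqref{HD}, because $RQ^{-1/2}$ is orthogonal. Its operator $L$ is a restriction of ours.

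In place of \eqref{Hmean}, \cite{BBB} assumes $D\in H_Q$, that is $A\in L^2$. This implies \eqref{Hmean}, with the same average (see Section \ref{Ex}). However, $A\in L^2(\R^m)$ cannot hold together with $A\ge\alpha I_m$, so this assumption has to be relaxed for the theorems to have content. Hypothesis \eqref{Hmean} does so by asking only that $\ave D$ exist. Our other hypotheses all follow from those of \cite{BBB}. We have dropped, among others, the conditions on the second derivatives of $A$, $RC\,\tR$ and $\dv(RC)$, and on the fourth derivatives of $v$.
\end{remark}

\section{The averaged matrix field}\label{Ave}

From now on \eqref{Hb}, \eqref{Hframe}, \eqref{HD} are in force. In the frame $(b_i)$, the flow acts on gradients and on matrix fields by plain composition.

\begin{pro}\label{Frame}
For $u\in H^1_{\loc}$, any matrix field $B$ and $s\in\R$, we have
\begin{equation}\label{Comm}
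\nr(u_s)=(\nr u)_s,\qquad R\,(G(s)B)\,\tR=(RB\,\tR)_s .
\end{equation}
The maps $u\mapsto u_s$ form a $C^0$-group of unitary operators on $L^2$ and on $H^1_R$. The space $C_c^\infty(\R^m)$ is dense in $H^1_R$.
\end{pro}

\begin{proof}
By \eqref{Hframe}, $b_i\cdot\nabla(u_s)=(\partial Y(s;\cdot)b_i)\cdot(\nabla u)_s=(b_i\cdot\nabla u)_s$ and $R\,\partial Y(s;\cdot)^{-1}=R_s$. This gives \eqref{Comm}. A continuous measure preserving flow induces a unitary $C^0$-group on $L^2$, hence also on $H^1_R$ by \eqref{Comm}.

Let $\chi_n(y)=\chi(y/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on the unit ball. The linear growth of the $b_i$ yields
\begin{equation}\label{Cut}
\sup_{n\ge1}\|\nr\chi_n\|_{L^\infty}<+\infty .
\end{equation}
Thus $\chi_nu\to u$ in $H^1_R$ for $u\in H^1_R$, by dominated convergence. It remains to mollify $\chi_nu$, since the norms of $H^1$ and $H^1_R$ are equivalent for functions supported in a given ball.
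\end{proof}

\begin{pro}\label{Mean}
Assume \eqref{Hmean}.
\begin{enumerate}
\item The field $\bA$ is symmetric, $\alpha I_m\le\bA\le\beta I_m$, and $\bA_s=\bA$ for all $s$. For any $T>0$, $A_{t/\eps}\to\bA$ weakly $\star$ in $L^\infty((0,T)\times\R^m)$ when $\eps\searrow0$.
\item If $\nr A\in L^\infty$, then $\nr\bA\in L^\infty$, and for any vector field $\xi\in L^2$ the set $\{A_s\xi:s\in\R\}$ is relatively compact in $L^2$.
\end{enumerate}
\end{pro}

\begin{proof}
1. Symmetry and the two bounds pass to means and to weak $\star$ limits. Composition with $Y(s;\cdot)$ is weakly $\star$ continuous and changes the mean over $[0,S]$ by at most $2\beta|s|/S$, so $\bA_s=\bA$. By \eqref{Hmean}, $\int_0^tA_{r/\eps}\,\md r\to t\bA$ weakly $\star$ for each $t$. This is the last claim for the test functions $\mathbf 1_{[0,t]}\otimes\varphi$, $\varphi\in L^1(\R^m)$. They span a dense subspace of $L^1((0,T)\times\R^m)$, which is enough since $A$ is bounded.

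2. By \eqref{Comm}, $|\nr(A_s)|\le K$ for all $s$, so the $A_s$ have a common Lipschitz constant on each ball. Both bounds pass to the means and to $\bA$. By the Arzel\`a--Ascoli theorem, any sequence $(A_{s_n})$ has a subsequence which converges locally uniformly. Along it, $A_{s_n}\xi$ converges in $L^2$ by dominated convergence.
\end{proof}

\subsection{Examples}\label{Ex}

By von Neumann's theorem \cite{RS}, the means $\frac1S\int_0^Sf_s\,\md s$ converge in $L^2$ for every $f\in L^2$. Since the means of $A$ are bounded, \eqref{Hmean} holds when $A$ is the sum of an invariant field and a field in $L^2$. It holds for every bounded $A$ when $\R^m$ is a countable union of invariant sets $\Omega_n$ of finite measure: take $f=\mathbf 1_{\Omega_n}A$. This covers all flows with bounded orbits, for which $\Omega_n=\{y:\sup_s|Y(s;y)|\le n\}$ is suitable.

All the hypotheses of both theorems are satisfied by $b=(1,0,\dots,0)$, $R=I_m$, $D=(2+\cos y_1)I_m$ and $\uin\in H^4(\R^m)$. Here $\ave D=2I_m$ and $C=(\sin y_1)I_m$.

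\section{Well posedness and a uniform estimate}\label{Est}

We assume \eqref{Hmean} as well. Let $V=H^1_R$. The spaces $V\subset L^2\subset V'$ are separable and the embeddings are dense. For a vector field $\xi\in L^2$ we define $\dr\xi=\sum_i\dv(\xi_ib_i)\in V'$, that is
\[
\langle\dr\xi,\varphi\rangle=-(\xi,\nr\varphi),\quad\varphi\in V;\qquad \|\dr\xi\|_{V'}\le\|\xi\| .
\]
Then $\dv(B\nabla u)=\dr(RB\,\tR\,\nr u)$. By \eqref{Comm}, the limit operator and the defect \eqref{Defect} are
\[
\M u:=\dv(\ave D\nabla u)=\dr(\bA\,\nr u),\qquad \fe(t)=\dr\big((A_{t/\eps}-\bA)\nr v(t)\big).
\]
Given $T>0$, we measure solutions and source terms in the spaces
\[
E=C([0,T];L^2)\cap L^2(0,T;V),\qquad F=L^1(0,T;L^2)+L^2(0,T;V'),
\]
with the norms
\[
\|w\|_E^2=\sup_{[0,T]}\|w\|^2+\int_0^T\|w\|_V^2\,\md t,\qquad
\|h\|_F=\inf_{h=h_1+h_2}\big(\|h_1\|_{L^1(L^2)}+\|h_2\|_{L^2(V')}\big).
\]
Thus $\int_0^T|\langle h,w\rangle|\,\md t\le\|h\|_F\|w\|_E$. Mollifying in time, we obtain the usual formula
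\begin{equation}\label{IPP}
\frac{\md}{\md t}(u,w)=\langle\partial_tu,w\rangle+\langle\partial_tw,u\rangle\qquad\text{for }u,w\in E\text{ with }\partial_tu,\partial_tw\in F .
\end{equation}

We recall Lions' theorem \cite[Chapter XVIII]{DL}. Let $a$ be a continuous bilinear form on $V$ such that $a(u,u)\ge\alpha\|u\|_V^2-\lambda\|u\|^2$ for some $\lambda$. For any $\uin\in L^2$ there is a unique $u\in E$ with $\partial_tu\in L^2(0,T;V')$, $u(0)=\uin$ and $\partial_tu+a(u,\cdot)=0$. As $T$ is arbitrary, $u$ is defined on $\R_+$. It is called the variational solution.

\begin{pro}\label{WP}
For $\uin\in L^2$, the problems \eqref{Pb} and \eqref{Lim} have unique variational solutions, whose $L^2$ norms never exceed $\|\uin\|$. Moreover $\ve\in E$ and
\begin{equation}\label{Filt}
\partial_t\ve=\dr(A_{t/\eps}\nr\ve)\ \text{ in }L^2(0,T;V'),\qquad \ve(0)=\uin .
\end{equation}
\end{pro}

\begin{proof}
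The operator $b\cdot\nabla=Rb\cdot\nr$ is bounded from $V$ to $L^2$. It is antisymmetric on $C_c^\infty$, hence on $V$. So Lions' theorem applies to the forms $(A\nr u,\nr\varphi)+\eps^{-1}(b\cdot\nabla u,\varphi)$ and $(\bA\nr u,\nr\varphi)$, and the $L^2$ norms decrease by \eqref{IPP}. Proposition \ref{Frame} gives $\ve\in E$.

Let $\varphi\in C_c^\infty(\R^m)$. The function $\Phi(t)=\varphi_{-t/\eps}$ is Lipschitz and compactly supported in $[0,T]\times\R^m$, and $\partial_t\Phi=-\eps^{-1}b\cdot\nabla\Phi$. When we apply \eqref{IPP} to $\ue$ and $\Phi$, the two terms in $1/\eps$ cancel by antisymmetry. With \eqref{Comm} we obtain
\[
\frac{\md}{\md t}(\ve,\varphi)=\frac{\md}{\md t}(\ue,\Phi)=-(A\nr\ue,\nr\Phi)=-(A_{t/\eps}\nr\ve,\nr\varphi),
\]
and \eqref{Filt} follows by density.
\end{proof}

The next inequality is the only estimate in which $\ve$ takes part.

\begin{pro}\label{Key}
There is $K=K(T,\alpha,\beta)$ such that, for any $\eps>0$ and any $\rho\in E$ with $\rho(0)=0$ and $\partial_t\rho\in F$,
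\begin{equation}\label{KeyIneq}
\|\ve-v\|_E\le K\big(\|\rho\|_E+\|\fe-\partial_t\rho\|_F\big).
\end{equation}
\end{pro}

\begin{proof}
The function $w=\ve-v-\rho$ vanishes at $t=0$. By \eqref{Filt} and \eqref{Lim},
\[
\partial_tw-\dr(A_{t/\eps}\nr w)=h:=\fe-\partial_t\rho+\dr(A_{t/\eps}\nr\rho).
\]
Testing with $w$ gives, for $t\in[0,T]$,
\[
\frac12\|w(t)\|^2+\alpha\int_0^t\|\nr w\|^2\,\md r\le\|h\|_F\|w\|_E .
\]
Hence $\|w\|_E\le(2+2T+1/\alpha)\|h\|_F$. Finally $\|h\|_F\le\|\fe-\partial_t\rho\|_F+\beta\|\rho\|_E$.
\end{proof}

The second part of Theorem \ref{T1} requires the domain of $\M$. It is determined in Appendix \ref{App}.

\begin{pro}\label{Ell}
Assume that $\nr A$ and all the $R[b_i,b_j]$ are bounded, and let $u\in V$. Then $\M u\in L^2$ if and only if $u\in H^2_R$. In that case $\|\nr\otimes\nr u\|\le K(\|\M u\|+\|\nr u\|)$.
\end{pro}

\section{Proofs of the main theorems}\label{Proofs}

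We fix $T>0$. It remains to choose $\rho$ in \eqref{KeyIneq}.

\begin{proof}[ of Theorem \ref{T1}]
1. Pick an orthonormal basis of the Hilbert space $V'$ made of elements of $V$. Let $\Pi_n$ be the orthogonal projection of $V'$ onto the span $V_n\subset V$ of its first $n$ vectors. For a fixed $n$ we take
\[
\rho^\eps(t)=\int_0^t\Pi_n\fe(r)\,\md r .
\]
By the first part of Proposition \ref{Mean}, $(A_{t/\eps}-\bA)\nr v\rightharpoonup0$ in $L^2((0,T)\times\R^m)$, so $\fe\rightharpoonup0$ in $L^2(0,T;V')$. As $V_n$ has finite dimension, $\rho^\eps(t)\to0$ in $V_n$ for every $t$. The convergence is uniform on $[0,T]$, because the bound on $\fe$ in $L^2(0,T;V')$ makes the $\rho^\eps$ equicontinuous. Therefore $\|\rho^\eps\|_E\to0$.

Next, $\fe-\partial_t\rho^\eps=(I-\Pi_n)\fe$, and for all $\eps>0$
\[
\|(I-\Pi_n)\fe(t)\|_{V'}\le\delta_n(t):=\sup_{s\in\R}\big\|(I-\Pi_n)\dr\big((A_s-\bA)\nr v(t)\big)\big\|_{V'}\le\beta\|\nr v(t)\| .
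\]
The function $\delta_n$ is measurable, being a continuous seminorm of $v(t)\in V$. Thus \eqref{KeyIneq} yields
\[
\limsup_{\eps\searrow0}\|\ve-v\|_E\le K\|\delta_n\|_{L^2(0,T)},
\]
with $K$ independent of $n$. When $n\to+\infty$, $I-\Pi_n$ tends to zero uniformly on compact subsets of $V'$. By the second part of Proposition \ref{Mean}, $\delta_n(t)\to0$ for almost every $t$. So $\|\delta_n\|_{L^2(0,T)}\to0$ by dominated convergence, and $\ve\to v$ in $E$.

2. By Proposition \ref{Ell}, $\M\uin\in L^2$. Let $w\in E$ be the variational solution of $\partial_tw=\M w$, $w(0)=\M\uin$. The function $\tilde v(t)=\uin+\int_0^tw\,\md r$ belongs to $C([0,T];V)$, and
\[
\M\tilde v(t)=w(0)+\int_0^t\partial_tw\,\md r=w(t)=\partial_t\tilde v(t).
\]
By uniqueness $v=\tilde v$. Hence $v\in C([0,T];V)$ and $\partial_tv=\M v=w\in E$. Proposition \ref{Ell} then gives $v\in C([0,T];H^2_R)$, which completes the list of claimed properties.
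\end{proof}

\begin{remark}\rm
In the first part, the bound on $\nr A$ served only for the compactness of $\{A_s\xi\}$. If the flow is periodic, $s\mapsto A_s\xi=(A\xi_{-s})_s$ is continuous and periodic with values in $L^2$. The convergence then holds for every measurable $D$ satisfying \eqref{HD}.
\end{remark}

\begin{proof}[ of Theorem \ref{T2}]
Let $\Gamma={}^t(RC\,\tR)$ and $\gamma=\dv(RC)$. Both fields are bounded and locally Lipschitz. By \eqref{Comm} and the symmetry of $A-\bA$, the equality $D=\ave D+L(C)$ means that $b\cdot\nabla\Gamma=A-\bA$. Since $\bA_s=\bA$, we obtain
\begin{equation}\label{Cob}
\partial_s\Gamma_s=A_s-\bA\qquad\text{a.e. in }\R\times\R^m .
\end{equation}
Row $j$ of $RC={}^t\Gamma\,\tR^{-1}$ is $\sum_i\Gamma_{ij}b_i$, so $\gamma_j=\sum_i\dv(\Gamma_{ij}b_i)$. It follows that, for any vector field $\xi\in H^1_R$,
\begin{equation}\label{Bs}
\B(s)\xi:=\dr(\Gamma_s\xi)=\gamma_s\cdot\xi+\sum_{i,j}(\Gamma_{ij})_s\;b_i\cdot\nabla\xi_j .
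\end{equation}
For $s=0$ this is the Leibniz rule. For general $s$, apply that case to $\xi_{-s}$ and observe that $\dr$ commutes with the flow, by \eqref{Comm} and duality. By \eqref{Bs}, \eqref{Comm} and the bounds on $\Gamma,\gamma,\nr\Gamma,\nr\gamma$, the operators
\[
\B(s):H^1_R\to L^2,\qquad \B(s):H^2_R\to H^1_R
\]
are bounded uniformly in $s$. The first one is strongly continuous in $s$, by dominated convergence.

The hypotheses on $v$ say that $\nr v$ belongs to $L^2(0,T;H^2_R)$ and to $W^{1,1}(0,T;H^1_R)\subset C([0,T];H^1_R)$. Therefore
\[
\rho^\eps(t)=\eps\,\big(\B(t/\eps)-\B(0)\big)\nr v(t)
\]
belongs to $E$, vanishes at $t=0$ and satisfies $\|\rho^\eps\|_E\le K\eps$. We differentiate the product $(\Gamma_{t/\eps}-\Gamma)\nr v$ in time, using \eqref{Cob}, and we apply $\dr$. This gives
\[
\partial_t\rho^\eps-\fe=\eps\,\big(\B(t/\eps)-\B(0)\big)\partial_t\nr v ,
\]
whose norm in $L^1(0,T;L^2)$ is at most $K\eps$. By \eqref{KeyIneq}, $\|\ve-v\|_E\le K\eps$. Finally $\|\ue-\tilde u^\eps\|_E=\|\ve-v\|_E$ by Proposition \ref{Frame}.
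\end{proof}

\appendix
\section{Proof of Proposition \ref{Ell}}\label{App}

We use the classical double integration by parts of Bernstein and Ladyzhenskaya, written in the frame $(b_i)$. We also use interior elliptic regularity \cite[Theorem 8.8]{GT}: if a matrix field $B$ is locally Lipschitz and locally uniformly elliptic, $u\in H^1_{\loc}$ and $\dv(B\nabla u)\in L^2_{\loc}$, then $u\in H^2_{\loc}$.

\begin{proof}
Each of the two conditions implies $u\in H^2_{\loc}$. If $u\in H^2_R$, this follows from $\nabla u=\tR\,\nr u$. If $\M u\in L^2$, take $B=\ave D$, which is admissible by Proposition \ref{Mean}. Put
\[
X_i=b_i\cdot\nabla,\qquad d_i=\dv b_i,\qquad p=\nr u,\qquad q=\bA p,\qquad N^2=\sum_{i,k}(X_ip_k)^2 .
\]
Then $p,q\in H^1_{\loc}$, and $X_kp_j-X_jp_k=R[b_k,b_j]\cdot p=O(|p|)$. Since $d_i$, $\bA$ and $\nr\bA$ are bounded, we have almost everywhere
\begin{equation}\label{Point}
X_kq_i=\sum_j\bA_{ij}X_jp_k+O(|p|),\qquad \sum_iX_iq_i=\M u+O(|p|).
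\end{equation}
In particular $u\in H^2_R$ implies $\M u\in L^2$.

Conversely, assume that $g=|\M u|+|p|$ belongs to $L^2$. Let $J_{ik}(\varphi,\psi)=X_i\varphi\,X_k\psi-X_k\varphi\,X_i\psi$. By \eqref{Point} and $\bA\ge\alpha I_m$, we have $\alpha N^2\le\sum_{i,k}J_{ik}(p_k,q_i)+KNg$. We multiply by $\chi_n^2$ and use \eqref{Cut}:
\begin{equation}\label{Boch}
\alpha\chi_n^2N^2\le\sum_{i,k}J_{ik}(p_k,\chi_n^2q_i)+K\chi_nNg .
\end{equation}
If $\varphi\in H^1_{\loc}$ and $\psi\in H^1$ has compact support, then
\[
\int_{\R^m}J_{ik}(\varphi,\psi)\,\md y=\int_{\R^m}\psi\,\big([b_i,b_k]+d_ib_k-d_kb_i\big)\cdot\nabla\varphi\,\md y\le K\int_{\R^m}|\psi|\,|\nr\varphi|\,\md y .
\]
The equality is an integration by parts when $\varphi$ is smooth, and it extends to $\varphi\in H^1_{\loc}$ by mollification. Integrating \eqref{Boch}, we obtain $\alpha\|\chi_nN\|^2\le K\|\chi_nN\|\,\|g\|$, with $K$ independent of $n$ and $u$. Since $\|\chi_nN\|$ is finite, it is at most $K\|g\|/\alpha$. We conclude by Fatou's lemma.
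\end{proof}

\end{document}
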